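# The local limit of age-based spatial preferential attachment: a first-moment proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gracar, Grauer, Lüchtrath and Mörters proved that the age-based spatial preferential attachment network converges locally, in probability, to the age-dependent random connection model. We give a short proof of their full theorem. Convergence of neighbourhoods follows from local finiteness of the same model with $\beta$ replaced by $3^d\beta$. The law of large numbers then follows from one application of the one-point Mecke equation with a bounded test function. The proof needs no second moment, no reduction to bounded functionals, and no ergodic theorem or other law of large numbers.

## 1. The theorem

Fix $d\ge1$, $\beta>0$, $\gamma\in(0,1)$ and a nonincreasing function $\varphi:[0,\infty)\to[0,1]$ with $\int_{\mathbb R^d}\varphi(|x|^d)\,dx=1$. Put
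$$g(u,v)=(u\wedge v)^{\gamma}(u\vee v)^{1-\gamma}.$$
Let $\mathbb T_t=(-t^{1/d}/2,\,t^{1/d}/2]^d$ be the torus of volume $t$, with torus metric $d_t$. Let $\mathbb T_\infty=\mathbb R^d$, with $d_\infty(x,y)=|x-y|$.

**The graphs.** Let $\mathcal X$ be a unit-intensity Poisson process on $\mathbb R^d\times(0,1]$. A point $\mathbf x=(x,u)$ has position $x$ and birth time $u$. Let $\mathbf o=(0,U)$ be an extra point, with $U$ uniform on $(0,1]$ and independent of $\mathcal X$. Given the points, attach independent uniform labels $V_{\mathbf x\mathbf y}\in(0,1)$ to all unordered pairs.

For $0<t\le\infty$, put $\mathcal X^t=\mathcal X\cap(\mathbb T_t\times(0,1])$. The graph $G_0^t$ has vertex set $\mathcal X^t\cup\{\mathbf o\}$ and root $\mathbf o$. Two vertices $\mathbf x=(x,u)$ and $\mathbf y=(y,v)$ are joined if and only if
$$V_{\mathbf x\mathbf y}\le\varphi\big(\beta^{-1}g(u,v)\,d_t(x,y)^d\big).\tag{1}$$
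Deleting $\mathbf o$ gives the graph $G^t$. The graph $G^\infty$ is the *age-dependent random connection model*.

The *age-based spatial preferential attachment network* $G_t$ is built by the same rule, with metric $d_1$, from a unit-intensity Poisson process on $\mathbb T_1\times(0,t]$. The rescaling $(x,u)\mapsto(t^{1/d}x,u/t)$ preserves Lebesgue measure and the argument of $\varphi$. Hence the rescaled $G_t$ has the law of $G^t$.

**Local functionals.** For a vertex $\mathbf x=(x,u)$ of a graph $K$ on $\mathbb T_t$, let $\theta_{\mathbf x}K$ be $K$ rooted at $\mathbf x$ and translated by $-x$ in $\mathbb T_t$. The *$r$-ball* about a vertex is the subgraph induced by the vertices within graph distance $r$ of it.

A measurable function $h$ from locally finite rooted graphs to $[0,\infty)$ is *local* if, for some fixed $r$, it depends only on the $r$-ball about the root. We allow $h$ to depend on the positions and birth times in this ball. In that case $G_t$ is understood to be rescaled, as in [1].

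**Theorem.**

1. *Almost surely, $G^\infty$ is locally finite.*
2. *Almost surely, for every $\mathbf x\in\mathcal X$, the neighbours of $\mathbf x$ in $G^t$ and in $G^\infty$ coincide for all large $t$.*
3. *Let $h$ be local, and suppose that $(h(G_0^t))_{1\le t<\infty}$ is uniformly integrable. Then $\mathbb E\,h(G_0^\infty)<\infty$ and, as $t\to\infty$,*
$$\frac1t\sum_{\mathbf x\in G_t}h(\theta_{\mathbf x}G_t)\longrightarrow\mathbb E\,h(G_0^\infty)\qquad\text{in }L^1,\text{ and hence in probability.}$$

This contains the main theorem of [1] (Theorem 3.1 in the arXiv version). There, part 3 asserts convergence in probability under the hypothesis $\sup_{0<t<\infty}\mathbb E\,h(G_0^t)^p<\infty$ for some $p>1$, which implies uniform integrability.

## 2. Previous proofs, and what is new

The main content is part 3. Two methods are in use for results of this kind.

**Second moments.** Penrose and Yukich [2] used this method to prove general weak laws in geometric probability. Jacob and Mörters [3, §4.2] adapted it to spatial preferential attachment on the one-dimensional torus, obtaining $L^1$ convergence for general scores under a $p$th moment bound. The rescaling and coupling above are theirs.

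The proof in [1] follows this approach. It first treats bounded $h$ and expands the second moment as a sum over pairs of vertices. It discards early-born vertices, vertices whose graph neighbourhood is spatially large, and nearby pairs, and then factorises the remaining expectation. A further argument removes the boundedness assumption.

Van der Hofstad, van der Hoorn and Maitra [4] prove local convergence in probability for a broad class of spatial graphs, by path counting and a second-moment analysis. They assume that the mean connection probability at large distance $\rho$ is at most $\rho^{-\alpha}$ for some $\alpha>d$. This excludes some profiles allowed here, such as those with tail $\varphi(z)\asymp 1/(z\log^2z)$.

**Ergodic theory.** One can prove that the infinite graph is mixing and apply the spatial ergodic theorem of Nguyen and Zessin [5]. Bernard and Lachièze-Rey [6, Proposition 3.1] recently did this for finite-range degree and triangle counts in the present model. This gives almost sure limits in $G^\infty$. To obtain part 3, one must in addition compare the averages in $G^\infty$ with those on the torus.

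**This paper.** The contribution is a simpler proof, in two places.

- *Part 3.* We never consider two roots. We multiply the empirical average by a bounded function of itself and apply the Mecke equation once. The earlier proofs already need this equation to compute the mean. Here it also gives the concentration, directly for unbounded $h$. This replaces the pair sum, the three cut-offs, the factorisation and the truncation of $h$.
- *Part 2.* In [1], each vertex is given its own dominating model, in which nearby points are deleted and all other points are moved towards it. We keep the idea of domination but use a single graph: the original model with $3^d\beta$ in place of $\beta$. Its local finiteness is part 1, so no further estimate is needed.

The calculation for part 1 is the standard one. Identity (7) below is a size-bias identity of the kind used in Stein's method [7] and in concentration inequalities [8]. We combine it with the principle behind Kolmogorov's zero–one law and Rényi's mixing sequences [9]: a quantity that is insensitive to finite changes is asymptotically independent of any fixed random variable. To my knowledge, this combination has not been used to prove the theorem before.

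## 3. Proof

Apart from the dominated and Vitali convergence theorems, we use two facts about a Poisson process $\eta$ with $\sigma$-finite intensity $\lambda$. Its restrictions to disjoint sets are independent, and it satisfies the Mecke equation [10, Theorem 4.1]:
$$\mathbb E\sum_{\mathbf x\in\eta}k(\mathbf x,\eta)=\int\mathbb E\,k(\mathbf x,\eta+\delta_{\mathbf x})\,\lambda(d\mathbf x)\qquad\text{for measurable }k\ge0.$$

Apply this to $\mathcal X^t$, after integrating out the labels. The law of $\mathcal X^t$ and the rule (1) are invariant under translations of $\mathbb T_t$. So for finite $a\le t\le\infty$,
$$\mathbb E\sum_{\mathbf x\in\mathcal X^a}F(\theta_{\mathbf x}G^t)=a\,\mathbb E\,F(G_0^t).\tag{2}$$
This holds for measurable $F\ge0$, and by linearity whenever $\mathbb E|F(G_0^t)|<\infty$.

### Part 1

The expected degree of $\mathbf o$ in $G_0^\infty$ is
$$\int_0^1\!\!\int_0^1\!\!\int_{\mathbb R^d}\varphi\big(\beta^{-1}g(u,v)|y|^d\big)\,dy\,dv\,du
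=2\beta\int_0^1\!\!\int_0^u v^{-\gamma}u^{\gamma-1}\,dv\,du=\frac{2\beta}{1-\gamma}.$$
By (2), for each $a\in\mathbb N$ the sum of the $G^\infty$-degrees of the points of $\mathcal X^a$ has finite mean. Thus $G^\infty$ is almost surely locally finite. So is $G_0^\infty$, since $\mathbf o$ has finite degree and adds at most one to every other degree. ∎

### Part 2

Let $\widehat G$ be the graph $G_0^\infty$ built from the same points and labels, but with $3^d\beta$ in place of $\beta$. By part 1 it is almost surely locally finite. We work on this event.

Fix a vertex $\mathbf x=(x,u)$, possibly $\mathbf o$, and take $L=t^{1/d}\ge4|x|$. For $y\in\mathbb T_t$, each coordinate difference $b=|x_i-y_i|$ is at most $3L/4$, so $\min(b,L-b)\ge b/3$. Therefore
$$d_t(x,y)\ge|x-y|/3.$$
Since $\varphi$ is nonincreasing, every neighbour of $\mathbf x$ in $G_0^t$ or in $G_0^\infty$ is one of its finitely many neighbours in $\widehat G$.

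For all large $t$, each of these neighbours $(y,v)$ satisfies $y\in\mathbb T_t$ and $d_t(x,y)=|x-y|$. By (1), $\mathbf x$ then has the same neighbours in $G_0^t$ as in $G_0^\infty$. Deleting $\mathbf o$ proves part 2. ∎

By induction on the radius, we have also shown that, almost surely,
$$\text{each ball in }G_0^\infty\text{ is finite, and equals the corresponding ball in }G_0^t\text{ for all large }t.\tag{3}$$
For large $t$, recentring such a finite ball at any of its vertices gives the same result in $\mathbb T_t$ as in $\mathbb R^d$.

### Part 3

Let $h$ depend on the $r$-ball, and write $H_t=h(G_0^t)$ and $m=\mathbb EH_\infty$. By (3), almost surely $H_t=H_\infty$ for all large $t$. Uniform integrability therefore gives $m<\infty$ and
$$\mathbb E|H_t-H_\infty|\to0.\tag{4}$$

For a finite graph $K$ on $\mathbb T_t$, put
$$A(K)=\frac1t\sum_{\mathbf x\in K}h(\theta_{\mathbf x}K).$$
Fix $s\in[1,\infty)$ and let $D=\mathcal X^s\cup\{\mathbf o\}$, an almost surely finite set. For $s<t<\infty$ define
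$$S_t=A(G^t),\qquad S_t^0=A(G_0^t),\qquad R_t=A(G_0^t-D),$$
where $G_0^t-D$ is $G_0^t$ with the vertices of $D$ deleted. Since the rescaled $G_t$ has the law of $G^t$, we must show that $S_t\to m$ in $L^1$.

**Step 1: deleting $D$ has a vanishing effect.** Each of the three graphs is $G_0^t$ with a subset of $D$ deleted. A vertex at graph distance more than $r$ from $D$ in $G_0^t$ has the same $r$-ball in all three, so it contributes the same term to each sum.

The remaining terms are determined by the $2r$-balls in $G_0^t$ about the vertices of $D$. By (3), these balls are finite and eventually do not change with $t$. Hence $t(S_t-R_t)$ and $t(S_t^0-R_t)$ are eventually constant, and
$$S_t-R_t\to0,\qquad S_t^0-R_t\to0\qquad\text{almost surely.}\tag{5}$$

**Step 2: what remains is nearly independent of the root.** Let
$$f(z)=\max\{-1,\min\{1,z-m\}\}.$$
The variable $H_s$ is determined by the points of $D$ and the labels between them. The variable $R_t$ is determined by the other points and the labels between those. So $H_s$ and $R_t$ are independent. As $|f|\le1$,
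$$\mathbb E\big[(H_\infty-m)f(R_t)\big]=\mathbb E\big[(H_\infty-H_s)\big(f(R_t)-\mathbb Ef(R_t)\big)\big]\le2\,\mathbb E|H_\infty-H_s|.\tag{6}$$

**Step 3: the Mecke equation.** Apply (2) with $a=t$ and $F(K)=h(K)f(A(K))$. This is allowed because $|F|\le h$. Since $A(\theta_{\mathbf x}G^t)=S_t$ for every vertex $\mathbf x$, we obtain
$$\mathbb E\big[S_tf(S_t)\big]=\mathbb E\big[H_tf(S_t^0)\big].\tag{7}$$
Consequently, as $t\to\infty$,
$$\mathbb E\big[(S_t-m)f(S_t)\big]=\mathbb E\big[H_tf(S_t^0)-mf(S_t)\big]=\mathbb E\big[(H_\infty-m)f(R_t)\big]+o(1).\tag{8}$$
Indeed, the error in the last equality has absolute value at most
$$\mathbb E|H_t-H_\infty|+\mathbb E\big[H_\infty|f(S_t^0)-f(R_t)|\big]+m\,\mathbb E|f(S_t)-f(R_t)|.$$
This tends to zero by (4), (5) and dominated convergence, because $f$ is bounded and Lipschitz.

Now $(z-m)f(z)=\min\{|z-m|,|z-m|^2\}$. So (8) and (6) give
$$\limsup_{t\to\infty}\ \mathbb E\min\{|S_t-m|,|S_t-m|^2\}\le2\,\mathbb E|H_\infty-H_s|.$$
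The left side does not depend on $s$, and the right side tends to zero as $s\to\infty$ by (4). Hence the left side is zero.

Finally, $|z|\le\varepsilon+\varepsilon^{-1}\min\{|z|,z^2\}$ for every real $z$ and every $\varepsilon\in(0,1]$. Therefore $\mathbb E|S_t-m|\to0$. ∎

## 4. Scope of the argument

The explicit form of (1) was needed only to rescale $G_t$ and to compute the mean degree. The statements about $G^t$ and $G^\infty$ hold for any measurable connection probability $\kappa(\rho,u,v)$ that is symmetric in $u,v$, is nonincreasing in the distance $\rho$, and satisfies
$$\int_0^1\!\!\int_0^1\!\!\int_{\mathbb R^d}\kappa(|y|,u,v)\,dy\,dv\,du<\infty.$$
The proof is the same, with $\widehat G$ built from $\kappa(\rho/3,u,v)$.

Step 1 uses the bounded graph radius of $h$, which is a hypothesis of the theorem in [1]. We do not claim to recover the weak laws of [2, 3] for more general scores, or the results of [4] for dependent weights.
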